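\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{boxedminipage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}

\title{Beating Randomized Response by Deleting Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardt and Roth showed that an incoherent matrix has a differentially private
low rank approximation that is much more accurate than the one given by
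randomized response. They proved this for two notions of coherence, using a
separate argument for each.

We give one short proof of both bounds. The algorithm deletes the rows that
have high leverage in a noisy sketch of the input, and the cost of doing so is
controlled by the sum of the leverage scores. The running time remains
$O(kmn)$ for a rank $k$ approximation of an $m\times n$ matrix. The algorithm
needs no knowledge of either coherence, and both coherence terms in the error
improve by a factor of at least $\sqrt k$.
\end{abstract}

\section{Introduction}

Suppose that an $m\times n$ matrix $A$ records how $m$ films were rated by a
much larger number $n$ of viewers. We would like to publish a matrix that is
nearly as close to $A$ as its best rank $k$ approximation $A_k$, without
disclosing any single rating. \emph{Randomized response} does this by adding
noise to every entry, at a cost of about $\sqrt{km}+\sqrt{kn}$ in Frobenius
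norm. The second term dominates, and on worst-case inputs reconstruction
attacks~\cite{DN03} make it unavoidable.

Hardt and Roth~\cite{HR12} proved that this term can be reduced when $A$ is
\emph{incoherent}, in either of two senses. The matrix has small $C$-coherence
if no row is much longer than the average row. It has small $\mu_0$-coherence
if its range is nearly orthogonal to every coordinate axis. Their proof of the
first bound truncates the entries of an orthonormal basis. Their proof of the
second follows the coherence of a noisy basis through the steps of
Gram--Schmidt orthonormalization. This paper shows that neither device is
needed.

\subsection{Our results}

As in~\cite{HR12}, privacy is with respect to changing one row by a vector of
Euclidean norm at most~$1$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
\label{thm:informal}
There is an $(\epsilon,\delta)$-differentially private algorithm, running in
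time $O(kmn)$, that outputs a matrix $B$ of rank at most $k$ with the following
guarantee. If $A$ is $C$-coherent, has rank $R\ge k$ and has $\mu_0$-coherence
$\mu$, then with probability $9/10$,
\[
\|A-B\|_F\le O(\|A-A_k\|_F)+O_{\epsilon,\delta}\left(\sqrt{km}+\sqrt{kn}\cdot
\min\left\{\frac{\sqrt{C\|A\|_F}}{(nm)^{1/4}},\,
\sqrt{\frac{\mu R+\log m}{m}}\right\}\right).
\]
\end{theorem}

The formal version implies both main theorems of~\cite{HR12} (Theorems~6.2
and~6.3 there), including their dependence on $\epsilon$ and $\delta$. We check
this in Corollary~\ref{cor:HR}. Their hypothesis $m\ge\omega(Rk\log R)$ is not
needed. The term $\log m$ also occurs in their Theorem~6.3, but is left out of
its informal version, their Theorem~1.2. Appendix~\ref{app:log} shows that a
small change to the algorithm does remove it.

\paragraph{Tightness.}
The expression $\sqrt{kn}\cdot\sqrt{C\|A\|_F}/(nm)^{1/4}$ is the one in the
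reconstruction lower bound of~\cite[Proposition~1.3]{HR12}. The factor
$\sqrt k$ between their upper and lower bounds for $C$-coherent matrices
therefore disappears.

\subsection{Techniques and proof overview}

We keep the outline of~\cite{HR12}. First we find an orthonormal basis $W$ for
$s=O(k)$ noisy Gaussian measurements of $A$. Then we release a noisy projection
of $A$ onto that basis. The analysis is organized around the \emph{leverage
scores} $\ell_i$, the squared row norms of $W$.

\paragraph{Step 1: Deleting rows of high leverage.}
A unit change in row $i$ of $A$ moves $W^TA$ by $\sqrt{\ell_i}$. The scores sum
to at most $s$, so at most $s/\theta$ of them exceed a given level $\theta$. We
delete these rows of $A$. If $L$ is the largest row norm of $A$, the deletion
costs at most $sL^2/\theta$ in squared error. The noise needed for the
remaining rows costs about $sn\theta$. The choice $\theta\approx L/\sqrt n$
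gives the bound for $C$-coherent matrices. Since $L$ has sensitivity~$1$, we
can make this choice privately.

\paragraph{Step 2: The same threshold serves for strong coherence.}
At this threshold the cost of deletion is at most of the order of the cost of
the noise. If all scores lie below the threshold, nothing is deleted and the
noise is smaller still. So it only remains to bound the scores. The
measurements lie in the orthogonal sum of $\range(A)$ and a uniformly random
subspace of its complement, and leverage scores add over orthogonal sums. The
first summand is controlled by the definition of $\mu_0$, and the second by one
use of Jensen's inequality.

\paragraph{What is saved.}
Step~1 replaces the truncation estimates of~\cite[Lemmas~5.2--5.4]{HR12}, the
use of advanced composition, and a threshold tuned to the private quantity
$C\|A\|_F$. Step~2 replaces~\cite[Lemmas~5.7, 5.8 and~5.11]{HR12}, with their
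induction and their appeals to L\'evy's lemma. We also prove the guarantee of
the range finder directly, where~\cite{HR12} combines a theorem
of~\cite{HMT11} with Weyl's inequality. Beyond elementary linear algebra and
probability, we use only the Gaussian mechanism, basic composition, and two
moments of the $\chi^2$ distribution.

\subsection{Related Work}

\subsubsection{Differential Privacy}
We know of no later proof of the two theorems of~\cite{HR12}. Subsequent
coherence-dependent results~\cite{HR13,HP14,NSMBC24,dN25,NEN26,LNEN26} concern
singular vectors or spectral error, under other notions of neighboring inputs,
and most of them need a spectral gap. Upadhyay~\cite{Upa18} treats Frobenius
error, but does not use coherence to get below $\sqrt{kn}$.

Two ideas from this literature appear here. Nicolas et al.~\cite{NSMBC24}
calibrate noise to the largest row norm of a basis in place of its largest
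entry, and we do the same. Discarding influential rows is also a known tactic.
Nguyen, Ene and Nguyen~\cite{NEN26} filter rows against a private threshold
during power iteration, and Brown et al.~\cite{BHH24} filter by leverage in
private regression. Our contribution is the particular deletion rule and its
analysis in Lemma~\ref{lem:prune}, which lets one argument cover both notions
of coherence.

\subsubsection{Randomized Low Rank Approximation}
The Gaussian range finder is analyzed by Halko, Martinsson and
Tropp~\cite{HMT11}. The proof of Lemma~\ref{lem:range} is their pseudoinverse
argument, with the privacy noise treated as part of the tail of the matrix.

\subsubsection{Coherence of Perturbed Subspaces}
The parameter $\mu_0$ comes from matrix completion~\cite{CR09}, where zeroing
the large entries or rows of a basis is a common
initialization~\cite{JNS13,GSYZ23}. Enclosing the measurements in the span of
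$A$ and the noise is an idea of~\cite{HR12}. Gaussian noise and its symmetries
are used to control coherence by Hardt~\cite{Har14}, Hardt and
Price~\cite{HP14}, and d'Orsi and Novikov~\cite{dN25}.
Lemma~\ref{lem:scores} is a short instance of this method. Its estimate for a
random subspace is of the standard Johnson--Lindenstrauss type~\cite{DG03}.

\section{Preliminaries}

We write $P_M$ for the orthogonal projection onto the range of a matrix $M$.
We write $M_k$ for its singular value decomposition truncated to $k$ terms,
which is a closest matrix of rank at most $k$ in Frobenius norm. A
\emph{standard Gaussian} matrix has independent $N(0,1)$ entries. Running times
count arithmetic operations and Gaussian samples, with the usual cost
$O(a^2b)$ for the singular value decomposition of an $a\times b$ matrix.

\begin{definition}
Matrices $A,A'\in\R^{m\times n}$ are \emph{neighboring} if $A-A'=e_ix^T$ for
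some $i\in[m]$ and $\|x\|\le1$. An algorithm $\mathcal M$ is
\emph{$(\epsilon,\delta)$-differentially private} if
$\Pr\{\mathcal M(A)\in S\}\le e^\epsilon\Pr\{\mathcal M(A')\in S\}+\delta$ for
all neighboring $A,A'$ and all measurable $S$.
\end{definition}

\begin{fact}[{Gaussian mechanism \cite[Theorem~A.1]{DR14}}]
\label{fact:gauss}
Let $\epsilon,\delta\in(0,1)$ and $c>\sqrt{2\ln(1.25/\delta)}$. If
$\|x-y\|\le b$ and $z$ has independent $N(0,(cb/\epsilon)^2)$ coordinates, then
$\Pr\{x+z\in S\}\le e^\epsilon\Pr\{y+z\in S\}+\delta$ for all measurable $S$.
\end{fact}

\begin{fact}[{Basic composition \cite[Proposition~2.1, Theorem~3.16,
Appendix~B]{DR14}}]
\label{fact:comp}
Suppose that algorithms are run in sequence with fresh randomness, and that the
$j$-th is $(\epsilon_j,\delta_j)$-differentially private for every value of the
earlier outputs. Then any function of their outputs is
$(\sum_j\epsilon_j,\sum_j\delta_j)$-differentially private.
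\end{fact}

\begin{fact}\label{fact:chi}
If $X\sim\chi^2_d$, then $\E e^{X/4}=2^{d/2}\le e^{d/2}$. If moreover $d\ge3$,
then $\E[1/X]=1/(d-2)$.
\end{fact}

\section{Finding the range from noisy Gaussian measurements}

From now on $A\in\R^{m\times n}$ and $1\le k\le\min\{m,n\}$. We put $s=2k+1$
and $\Delta=\|A-A_k\|_F$.

\begin{lemma}\label{lem:range}
Let $Y=A\Omega+\rho N$, where $\rho>0$ and $\Omega\in\R^{n\times s}$,
$N\in\R^{m\times s}$ are independent standard Gaussian matrices. Then
$\E\|A-P_YA\|_F^2\le2\Delta^2+\rho^2m$.
\end{lemma}

\begin{proof}
Let the columns of $V\in\R^{n\times k}$ be the top $k$ right singular vectors
of $A$, and let $T=A-A_k$. Then $A_k=AVV^T$ and $TV=0$. We have
\[
Y=AVG+H,\qquad\text{where}\quad G=V^T\Omega,\quad H=T\Omega+\rho N.
\]
The $k\times s$ matrix $G$ is standard Gaussian, and it is independent of $H$
because $TV=0$. Put $G^+=G^T(GG^T)^{-1}$. The columns of
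$YG^+V^T=A_k+HG^+V^T$ lie in $\range(Y)$, so
\[
\|A-P_YA\|_F^2\le\|T-HG^+V^T\|_F^2=\Delta^2+\|HG^+\|_F^2,
\]
where we used $TV=0$ again. The columns of $H$ are independent and centered,
which gives $\E H^TH=(\Delta^2+\rho^2m)I$. Hence
\[
\E\|HG^+\|_F^2=(\Delta^2+\rho^2m)\,\E\tr\bigl((GG^T)^{-1}\bigr).
\]
The $j$-th diagonal entry of $(GG^T)^{-1}$ is the reciprocal of the squared
distance from row $j$ of $G$ to the span of the other $k-1$ rows. This squared
distance is $\chi^2$ with $s-k+1=k+2$ degrees of freedom. By
Fact~\ref{fact:chi} each diagonal entry has mean $1/k$, so the trace has
mean~$1$.
\end{proof}

\section{Privacy-preserving range finder, pruning and projection}

Figure~\ref{fig:alg} gives the whole algorithm. We write
$L=\max_i\|e_i^TA\|$ for the largest row norm of $A$.

\begin{figure}[ht]
\begin{boxedminipage}{\textwidth}
{\bf Input:} Matrix $A\in\R^{m\times n}$, rank $k$, privacy parameters
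$\epsilon,\delta\in(0,1)$.

\smallskip
Put $s=2k+1$, $\sigma=3\epsilon^{-1}\sqrt{2\ln(6/\delta)}$ and
$\rho=\sigma\sqrt{2s+4\ln(4/\delta)}$. The matrices $\Omega,N,N'$ and the
scalar $g$ below are independent and standard Gaussian.
\begin{enumerate}
\item {\sc Range finder:} Compute the $m\times s$ matrix $Y=A\Omega+\rho N$.
Let the columns of $W$ be an orthonormal basis of $\range(Y)$, and let
$\ell_i=\|W^Te_i\|^2$.
\item {\sc Pruning:} Compute $t=L+\sigma(g-3)$. Keep row $i$ if
$\ell_i\le t/(\sigma\sqrt n)$, and delete it otherwise. Let $D$ be the diagonal
$0/1$ matrix selecting the kept rows. Let $\tau$ be the largest value of
$\sqrt{\ell_i}$ over the kept rows, or $0$ if there are none.
\item {\sc Projection:} Compute $Z=W^TDA+\sigma\tau N'$.
\end{enumerate}
{\bf Output:} The matrix $B=WZ_k$, of rank at most $k$.
\end{boxedminipage}
\caption{Private low rank approximation by deleting rows}
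\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:privacy}
The algorithm in Figure~\ref{fig:alg} is $(\epsilon,\delta)$-differentially
private on all inputs.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:gauss}, Gaussian noise of standard deviation $\sigma b$ hides
a shift of norm at most $b$ with parameters $(\epsilon/3,\delta/4)$. Fix
neighbors with $A-A'=e_ix^T$ and consider $Y$, $t$ and $Z$ in turn.

Given $\Omega$, the mean of $Y$ shifts by $\|\Omega^Tx\|$ in Frobenius norm,
and $\|\Omega^Tx\|^2\sim\|x\|^2\chi^2_s$. By Fact~\ref{fact:chi} and Markov's
inequality, this exceeds $2s+4\ln(4/\delta)=(\rho/\sigma)^2$ with probability
at most $\delta/4$. So $Y$ is $(\epsilon/3,\delta/2)$-private.

The number $L$ changes by at most $1$, so $t$ is
$(\epsilon/3,\delta/4)$-private.

Once $Y$ and $t$ are fixed, so are $W$, $D$ and $\tau$. The mean of $Z$ then
shifts by $\|W^TDe_ix^T\|_F=D_{ii}\sqrt{\ell_i}\,\|x\|\le\tau$, so $Z$ is
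$(\epsilon/3,\delta/4)$-private. The lemma follows from Fact~\ref{fact:comp}.
\end{proof}

\section{Leverage scores of incoherent matrices}

\begin{definition}[Coherence \cite{HR12,CR09}]
The matrix $A$ is \emph{$C$-coherent} if $L\le C\|A\|_F/\sqrt m$. If $A$ has
rank $R\ge1$, its \emph{$\mu_0$-coherence} is
$\mu=\frac mR\max_i\|P_Ae_i\|^2$. For $A=0$ we put $\mu=1$.
\end{definition}

We always have $\mu\ge1$, since $\sum_i\|P_Ae_i\|^2=R$. Similarly, the scores
$\ell_i=\|P_Ye_i\|^2$ lie in $[0,1]$ and sum to at most $s$. The error of the
algorithm will be governed by
\[
\theta=\min\left\{\frac{L}{\sigma\sqrt n},\ \max_i\ell_i\right\}.
\]
Small $C$-coherence bounds the first entry of this minimum, and small
$\mu_0$-coherence will bound the second.

\subsection{The cost of pruning}

\begin{lemma}\label{lem:prune}
If $|g|\le3$, then $\tau^2\le\theta$ and
$\|A-DA\|_F\le12\sigma\sqrt m+2\sigma\sqrt{sn\theta}$.
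\end{lemma}

\begin{proof}
Put $u=L/(\sigma\sqrt n)$. We have $L-6\sigma\le t\le L$. Every kept row
therefore has $\ell_i\le u$, which gives $\tau^2\le\theta$.

If $L\le12\sigma$, then $\|A-DA\|_F\le L\sqrt m\le12\sigma\sqrt m$. Otherwise
$t\ge L/2$. A deleted row $i$ then has $u\le2\ell_i$, and this also forces
$u\le2\theta$. So its squared norm is at most
\[
L^2=\sigma^2n\,u^2\le4\sigma^2n\,\theta\,\ell_i .
\]
Sum over the deleted rows and use $\sum_i\ell_i\le s$.
\end{proof}

\subsection{Strong coherence gives small scores}

\begin{lemma}\label{lem:scores}
If $A$ has rank $R$ and $\mu_0$-coherence $\mu$, then
$\E e^{m\ell_i/4}\le e^{(\mu R+s)/2}$ for every $i\in[m]$.
\end{lemma}

\begin{proof}
Let $Q=I-P_A$, which has rank $d=m-R$, and let $\Pi=P_{QN}$. Since
$Y=P_AY+\rho QN$, the range of $Y$ lies in the orthogonal sum of $\range(A)$
and $\range(QN)$. Thus $\ell_i\le\|P_Ae_i\|^2+\|\Pi e_i\|^2$. Using also
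$\ell_i\le1\le\mu$, we get
\[
m\ell_i=R\ell_i+d\ell_i\le2\mu R+d\,\|\Pi e_i\|^2 .
\]
If $d=0$ we are done. Otherwise let $z$ be a standard Gaussian vector in
$\range(Q)$, independent of $\Pi$, and let $v=z/\|z\|$. The law of $\Pi$ is
invariant under orthogonal transformations of $\range(Q)$. So
$\|\Pi e_i\|=\|\Pi Qe_i\|$ is distributed as $\|Qe_i\|\,\|\Pi v\|$, which is at
most $\|\Pi v\|$. The variable $\|z\|^2$ has mean $d$ and is independent of
$(\Pi,v)$. By Jensen's inequality,
\[
\E e^{d\|\Pi e_i\|^2/4}\le\E e^{d\|\Pi v\|^2/4}
\le\E e^{\|z\|^2\|\Pi v\|^2/4}=\E e^{\|\Pi z\|^2/4}\le e^{s/2}.
\]
The last step is Fact~\ref{fact:chi}, applied conditionally on $\Pi$, whose
rank is at most $s$.
\end{proof}

\section{Low rank approximation under both notions of coherence}

\begin{theorem}\label{thm:main}
The algorithm in Figure~\ref{fig:alg} is $(\epsilon,\delta)$-differentially
private and runs in time $O(kmn)$. If $A$ is $C$-coherent, has rank $R$ and has
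$\mu_0$-coherence $\mu$, then with probability at least $9/10$,
\begin{multline*}
\|A-B\|_F\le O\Biggl(\|A-A_k\|_F+\sigma\sqrt{m\bigl(k+\ln(1/\delta)\bigr)}\\
+\min\Biggl\{\sqrt{\sigma kC\|A\|_F}\,\Bigl(\frac nm\Bigr)^{1/4},\
\sigma\sqrt{kn}\,\sqrt{\frac{\mu R+k+\ln m}{m}}\Biggr\}\Biggr).
\end{multline*}
Here $\sigma=3\epsilon^{-1}\sqrt{2\ln(6/\delta)}$, and the implied constant is
absolute.
\end{theorem}

\begin{proof}
Privacy is Lemma~\ref{lem:privacy}. The matrix products take time $O(smn)$.
Computing $W$ takes time $O(s^2m)$ and computing $Z_k$ takes time $O(s^2n)$.
The total is $O(kmn)$, since $s\le3k\le3\min\{m,n\}$.

Each of the following four events has probability at least $99/100$:
\begin{align*}
|g|&\le3, & \|A-P_YA\|_F^2&\le100(2\Delta^2+\rho^2m),\\
\|N'\|_F^2&\le100sn, & m\max_i\ell_i&\le2(\mu R+s)+4\ln(100m).
\end{align*}
The bound on $g$ is a standard Gaussian tail. The others follow from Markov's
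inequality, using Lemma~\ref{lem:range} for $A-P_YA$, and
Lemma~\ref{lem:scores} with a union bound for the scores. Assume that all four
hold. Since $WW^T=P_Y$,
\[
A-WZ=(A-P_YA)+P_Y(A-DA)-\sigma\tau WN'.
\]
Lemma~\ref{lem:prune} bounds the last two terms, and we obtain
\[
\|A-WZ\|_F\le10\sqrt{2\Delta^2+\rho^2m}+12\sigma\sqrt m
+12\sigma\sqrt{sn\theta}.
\]
The columns of $W$ are orthonormal, so $B=WZ_k$ is a best rank $k$
approximation of $WZ$. Therefore
\begin{equation}\label{eq:trunc}
\|A-B\|_F\le\|A-WZ\|_F+\|WZ-A_k\|_F\le2\|A-WZ\|_F+\Delta .
\end{equation}
To finish, substitute the values of $s$ and $\rho$ and the bound
\[
\theta\le\min\left\{\frac{C\|A\|_F}{\sigma\sqrt{mn}},\
\frac{2(\mu R+s)+4\ln(100m)}{m}\right\}.\qedhere
\]
\end{proof}

We now recover the two theorems of Hardt and Roth in their original parameters.

\begin{corollary}[{\cite[Theorems~6.2 and~6.3]{HR12}}]\label{cor:HR}
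Let $r,p\ge2$, $k=r+p$ and $\Lambda=\ln(k/\delta)$. There is an
$(\epsilon,\delta)$-differentially private algorithm, running in time $O(kmn)$,
whose output $B$ has rank at most $k$ and satisfies the following with
probability $9/10$. If $A$ is $C$-coherent, then
\[
\|A-B\|_F\le O\left(\sqrt{1+\tfrac r{p-1}}\,\|A-A_r\|_F
+\frac{\sqrt{km}\,\Lambda}{\epsilon}
+k\sqrt{C\|A\|_F}\Bigl(\frac nm\Bigr)^{1/4}
\sqrt{\frac\Lambda\epsilon}\right).
\]
If $A$ has rank $R\ge k$ and $\mu_0$-coherence $\mu$, then\footnote{The
statement of~\cite[Theorem~6.3]{HR12} prints $\sqrt{r/(p-1)}$ as the first
coefficient, while its proof has $\sqrt{1+r/(p-1)}$. The former is a misprint
and fails for $p\gg r$. Indeed, if $A$ has rank $2k$ and its nonzero singular
values are equal and arbitrarily large, then every $B$ of rank $k$ has
$\|A-B\|_F\ge\|A-A_r\|_F/\sqrt2$.}
\[
\|A-B\|_F\le O\left(\sqrt{1+\tfrac r{p-1}}\,\|A-A_r\|_F
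+\left(\sqrt{km}+\sqrt{\frac{kR\mu+k^2\ln m}{m}}\sqrt{kn}\right)
\frac\Lambda\epsilon\right).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with rank $\min\{k,m,n\}$. Its first term is at
most $\|A-A_r\|_F$. As $k\ge4$, we have $\Lambda\ge1$,
$\sigma=O(\sqrt\Lambda/\epsilon)$ and $k+\ln(1/\delta)\le2k\Lambda$. So its
second term is $O(\sqrt{km}\,\Lambda/\epsilon)$. Finally,
$\sigma=O(\Lambda/\epsilon)$, and $k\le\mu R$ when $R\ge k$. Each entry of the
minimum is therefore $O(1/\sqrt k)$ times the corresponding coherence term
above.
\end{proof}

\begin{remark}
The singular value decomposition of $Z$ serves only to reduce the rank to $k$.
If $k\ge2$ and rank $2k$ is acceptable, as in~\cite[Theorems~1.1
and~1.2]{HR12}, one can take $s=2k$ and output $WZ$. The trace in
Lemma~\ref{lem:range} then has mean $k/(k-1)\le2$, and only constants change.
\end{remark}

\begin{thebibliography}{NSM$^+$24}
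\small

\bibitem[BHH$^+$24]{BHH24}
G.~Brown, J.~Hayase, S.~Hopkins, W.~Kong, X.~Liu, S.~Oh, J.~C. Perdomo, and
A.~Smith. Insufficient statistics perturbation: Stable estimators for private
least squares. In \emph{COLT}, 2024.

\bibitem[CR09]{CR09}
E.~Cand\`es and B.~Recht. Exact matrix completion via convex optimization.
\emph{Found. Comput. Math.}, 9(6), 2009.

\bibitem[DG03]{DG03}
S.~Dasgupta and A.~Gupta. An elementary proof of a theorem of Johnson and
Lindenstrauss. \emph{Random Structures \& Algorithms}, 22(1), 2003.

\bibitem[DN03]{DN03}
I.~Dinur and K.~Nissim. Revealing information while preserving privacy. In
\emph{PODS}, 2003.

\bibitem[dN25]{dN25}
T.~d'Orsi and G.~Novikov. Tight differentially private PCA via matrix
coherence. arXiv:2510.26679, 2025.

\bibitem[DR14]{DR14}
C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy.
\emph{Found. Trends Theor. Comput. Sci.}, 9(3--4):211--407, 2014.

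\bibitem[GSYZ23]{GSYZ23}
Y.~Gu, Z.~Song, J.~Yin, and L.~Zhang. Low rank matrix completion via robust
alternating minimization in nearly linear time. arXiv:2302.11068, 2023.

\bibitem[Har14]{Har14}
M.~Hardt. Understanding alternating minimization for matrix completion. In
\emph{FOCS}, 2014. arXiv:1312.0925.

\bibitem[HMT11]{HMT11}
N.~Halko, P.-G. Martinsson, and J.~A. Tropp. Finding structure with randomness:
Probabilistic algorithms for constructing approximate matrix decompositions.
\emph{SIAM Review}, 53(2), 2011.

\bibitem[HP14]{HP14}
M.~Hardt and E.~Price. The noisy power method: A meta algorithm with
applications. In \emph{NIPS}, 2014. arXiv:1311.2495.

\bibitem[HR12]{HR12}
M.~Hardt and A.~Roth. Beating randomized response on incoherent matrices. In
\emph{STOC}, 2012. Statement numbers refer to arXiv:1111.0623.

\bibitem[HR13]{HR13}
M.~Hardt and A.~Roth. Beyond worst-case analysis in private singular vector
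computation. In \emph{STOC}, 2013. arXiv:1211.0975.

\bibitem[JNS13]{JNS13}
P.~Jain, P.~Netrapalli, and S.~Sanghavi. Low-rank matrix completion using
alternating minimization. In \emph{STOC}, 2013. arXiv:1212.0467.

\bibitem[LNEN26]{LNEN26}
D.~V. Le, T.~D. Nguyen, A.~Ene, and H.~L. Nguyen. Differentially private
preconditioned power iteration method for principal component analysis that
adapts to the coherence. arXiv:2610.36691, 2026.

\bibitem[NEN26]{NEN26}
T.~D. Nguyen, A.~Ene, and H.~L. Nguyen. Adaptive power iteration method for
differentially private PCA. arXiv:2602.11454, 2026.

\bibitem[NSM$^+$24]{NSMBC24}
J.~Nicolas, C.~Sabater, M.~Maouche, S.~Ben Mokhtar, and M.~Coates.
Differentially private and decentralized randomized power method.
arXiv:2411.01931, 2024.

\bibitem[Upa18]{Upa18}
J.~Upadhyay. The price of privacy for low-rank factorization. In
\emph{NeurIPS}, 2018. arXiv:1604.01429.

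\end{thebibliography}

\appendix

\section{Removing the logarithm}\label{app:log}

Nothing above depends on this appendix. It shows that the informal Theorem~1.2
of~\cite{HR12}, which has no $\log m$ term, is true as written. The idea is to
delete so little leverage that least squares on the kept rows recovers the
deleted ones.

\begin{proposition}
Let $k\le m\le n$. There is an $(\epsilon,\delta)$-differentially private
algorithm, running in time $O(kmn)$, whose output $B$ has rank at most $k$ and
satisfies the following. If $A$ has rank $R\ge k$ and $\mu_0$-coherence $\mu$,
then with probability $9/10$,
\[
\|A-B\|_F\le O\left(\|A-A_k\|_F+\sigma\sqrt{m\bigl(k+\ln(1/\delta)\bigr)}
+\sigma\sqrt{kn}\,\sqrt{\frac{\mu R}{m}}\right).
\]
\end{proposition}

\begin{proof}
Change the pruning step as follows. Let $\tau\ge0$ be the least number such
that the scores exceeding $\tau^2$ sum to at most $1/2$, and keep the rows with
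$\ell_i\le\tau^2$. Sorting finds $\tau$ in time $O(m\log m)\le O(mn)$. Put
$M=W^TDW$. The matrix $I-M=W^T(I-D)W$ is positive semidefinite with trace at
most $1/2$, so $M^{-1}$ exists and has spectral norm at most $2$. Compute $Z$
as before and output $B=W(M^{-1}Z)_k$. Since $D$ and $\tau$ depend only on $Y$,
the proof of Lemma~\ref{lem:privacy} applies.

Write $F=A-P_YA$. Then $M^{-1}Z=W^TA+M^{-1}(W^TDF+\sigma\tau N')$, and so
\[
\|A-WM^{-1}Z\|_F\le3\|F\|_F+2\sigma\tau\|N'\|_F .
\]
To bound $\tau$, let $a=4(\mu R+s)+60$. Every $y>a$ satisfies
$y\le8e^{y/8}\le8e^{y/4-a/8}$. Taking $y=m\ell_i$ and using
Lemma~\ref{lem:scores}, we get
\[
\E\sum_{i:\,m\ell_i>a}\ell_i\le8e^{(\mu R+s)/2-a/8}=8e^{-7.5}<\frac1{200}.
\]
With probability $99/100$ this sum is at most $1/2$, and then
$\tau^2\le a/m=O(\mu R/m)$. Now bound $\|F\|_F$ and $\|N'\|_F$ as in the proof
of Theorem~\ref{thm:main}, and apply~\eqref{eq:trunc} with $M^{-1}Z$ in place
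of $Z$.
\end{proof}

\end{document}
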